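\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

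\title{Local irreducibility of Newton strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m<n$ be coprime. We prove that the non-basic Newton strata in the deformation spaces of the simple $p$-divisible groups of dimension $m$ and codimension $n$ are all irreducible if and only if $n\equiv\pm1\pmod m$. Irreducibility was known for groups of $a$-number one by work of Oort. For simple groups it first fails in height $12$. As an application, we show that the corresponding reduced Rapoport--Zink space is unibranch if and only if $m\le 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The main result}
Oort conjectured \cite{Oor01}, and Chai and Oort proved \cite{CO11}, that every non-supersingular Newton stratum in the moduli space of principally polarized abelian varieties is irreducible. This article concerns the corresponding local question for $p$-divisible groups.

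Let $\kk$ be an algebraically closed field of characteristic $p>0$. Let $X$ be an isoclinic $p$-divisible group over $\kk$ of dimension $m$ and codimension $n$, with Newton polygon $\nu$. Let $\Def(X)\simeq\Spec\kk[[t_1,\dots,t_{mn}]]$ be its universal deformation space in characteristic $p$. Each Newton polygon $\xi$ with the same endpoints as $\nu$ defines a closed Newton stratum $\cW_\xi(X)\subset\Def(X)$, which is called \emph{non-basic} if $\xi\ne\nu$. Oort proved that $\cW_\xi(X)$ is equidimensional, and that it is formally smooth when $X$ has $a$-number one \cite{Oor00,Oor01}. To our knowledge, it has remained open whether the non-basic strata are irreducible in general. We answer this question for every simple isogeny class.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro-main}
Let $m<n$ be coprime positive integers. The following are equivalent.
\begin{enumerate}
\item The stratum $\cW_\xi(X)$ is irreducible for every isoclinic $X$ of dimension $m$ and codimension $n$ and every $\xi\neq\nu$.
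\item $n\equiv\pm1\pmod m$.
\end{enumerate}
\end{thm}

The counterexamples are explicit, and they do not require $m$ and $n$ to be coprime.

\begin{thm}[Theorem \ref{thm:reducible}]\label{thm:intro-red}
Let $m=a+b\ge5$ and $n=dm+a$, where $a,b\ge2$ and $d\ge1$. Let $X$ be the isoclinic $p$-divisible group whose Dieudonn\'e module has generators $v,e$ and relations
\[
V^bv=Fe,\qquad V^ae=F^{n-1}v.
\]
Then $\cW_\xi(X)$ is reducible whenever all slopes of $\xi$ lie strictly between $\frac1{d+2}$ and $\frac1{d+1}$. There is a non-basic $\xi$ with this property.
\end{thm}

\begin{rmk} We comment on the scope of these theorems.
\begin{enumerate}
\item The prime $p$ is arbitrary, and the case $m>n$ follows by duality. The smallest example in Theorem \ref{thm:intro-red} is a simple group of slope $5/12$, with $\xi$ of slopes $2/5$ and $3/7$.
\item The spaces $\Def(X)$ are the completions, at basic points, of the special fiber of a unitary Shimura variety of signature $(m,n)$ at a split prime of good reduction. Every $X$ occurs \cite[Theorem 1.6]{VW13}. Theorem \ref{thm:intro-main} therefore decides for which coprime signatures all closed non-basic Newton strata are unibranch along the basic locus.
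\item For isoclinic groups that are not simple, Theorem \ref{thm:intro-red} leaves out the cases $m\mid n$ and $m=4$. We do not treat these cases, nor polarized groups.
\end{enumerate}
\end{rmk}

\subsection{Previous methods}
The local theory of Newton strata has two main tools. The Cayley--Hamilton method of \cite{Oor00} reads the Newton polygon of a cyclic Dieudonn\'e module from its single relation. The purity theorem of \cite{dJO00} is used to deform an arbitrary group to one with a cyclic module. Together they describe each irreducible component of $\cW_\xi(X)$ at its generic point. This suffices for the dimension formula, and for Lau's computation of monodromy on each component of a $p$-rank stratum \cite{Lau10}. It does not compare different components, since these meet only where the module is not cyclic. The global argument of \cite{CO11} compares components by means of prime-to-$p$ Hecke correspondences and $\ell$-adic monodromy, which are not available on $\Def(X)$.

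\subsection{Methods}
We first reduce irreducibility to a question in codimension one. Each branch of $\cW_\xi(X)$ contains a branch of $\cW_\nu(X)$, and each branch of $\cW_\nu(X)$ lies on exactly one branch of $\cW_\xi(X)$. Purity implies that $\cW_\nu(X)$ is connected in codimension one. So it is enough to treat general points of divisors in the Rapoport--Zink space (Proposition \ref{prop:criterion}). This use of connectedness goes back to \cite{Har62}. The technique of placing two components on one branch by studying the normalization at general points of their intersection appears in \cite[\S3]{LLHL25} for Galois deformation rings.

At the points that remain, and in our counterexamples, the Dieudonn\'e module has two generators and two relations $gv=\alpha e$ and $he=\beta v$. After a general deformation $\alpha$ becomes invertible, and the Newton polygon is that of the noncommutative power series $h\alpha^{-1}g-\beta$. The main technical step is to bring the two relations into a form in which the conditions on this series can be solved (Proposition \ref{prop:reduce}).

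When $n\equiv\pm1\pmod m$, the conditions amount to factoring an additive polynomial. On the basic stratum this polynomial reduces to a binomial. The next stratum allows one more coefficient to vary, and the monodromy of the resulting trinomial connects all factorizations (Proposition \ref{prop:link}). For the other residues, the conditions give a piecewise linear system for the valuations of the coefficients along an arc. We find an isolated solution of this system and an arc with different valuations (Propositions \ref{prop:isolated} and \ref{prop:two-arcs}). These cannot both occur on an irreducible stratum.

\subsection{Application}
Let $\cM_\red$ be the reduced Rapoport--Zink space of a simple $p$-divisible group of dimension $m$ and codimension $n>m$. Its connected components are irreducible projective varieties of dimension $(m-1)(n-1)/2$ \cite{dJO00}. They are smooth only if $m=1$ or $(m,n)=(2,3)$ \cite[Theorem D]{Vie08}. Applied to the basic stratum, our arguments give the following.

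\begin{thm}[Theorem \ref{thm:RZ}]
The scheme $\cM_\red$ is unibranch at all of its closed points if and only if $m\le3$. In particular, it is not normal if $m\geq4$.
\end{thm}

\subsection{Notation}\label{sec:notation}
We draw a Newton polygon as a convex lattice path from $(0,m)$ to $(n,0)$. A simple factor of dimension $m'$ and codimension $n'$, whose slope is $m'/(m'+n')$, contributes the edge $(n',-m')$. We write $\xi'\preceq\xi$ if $\xi'$ lies on or above $\xi$. Thus $\nu$ is the straight segment, and $\cW_\xi(X)$ is the reduced closed subscheme where the Newton polygon is $\preceq\xi$. A polygon is \emph{bi-infinitesimal} if it has no edge on a coordinate axis.

A Dieudonn\'e module over a perfect $\kk$-algebra $A$ is a finite projective $W(A)$-module with the usual operators $F$ and $V$. Such modules are equivalent to $p$-divisible groups over $A$ by a theorem of Gabber \cite[Theorem 6.4]{Lau13}. We use the contravariant normalization, so that the dimension is the rank of $M/FM$.

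Let $E_A$ be the $(F,V)$-adic completion of the Dieudonn\'e ring $W(A)[F,V]$. Its elements are uniquely of the form $\sum_{k,l\ge0}[c_{kl}]F^kV^l$, and we call the $c_{kl}\in A$ the \emph{coefficients}. The \emph{weight} of $F^kV^l$ is $km+ln$. Let $J_\xi$ be the ideal of series with $c_{kl}=0$ for all $(k,l)$ strictly below $\xi$.

We use the following classical fact (cf.~\cite[Chapter IV]{Dem72}, \cite[\S2]{Oor00}). If $K$ is a perfect field and $P\in E_K$ is divisible by neither $F$ nor $V$, then $E_K/E_KP$ is a Dieudonn\'e module, and its Newton polygon is the lower convex hull of the support of $P$.

An \emph{arc} in a local $\kk$-scheme is a local $\kk$-morphism from $\Spec\kk[[\tau]]$. We put $R=\kk[[\tau]]^\perf$, and we replace $\tau$ by a root whenever convenient.

\section{Newton strata}

In this section $X$ is isoclinic of dimension $m$ and codimension $n>m\geq1$.

\subsection{Background}

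\begin{thm}[{\cite{Oor00,Oor01}; see \cite[\S2]{Lau10}}]\label{thm:oort}
Let $\xi$ be a Newton polygon.
\begin{enumerate}
\item Every irreducible component of $\cW_\xi(X)$ has codimension equal to the number of points of $\Z_{\ge0}^2$ strictly below $\xi$, and has generic $a$-number at most one.
\item A point with $a$-number one lies on at most one irreducible component of $\cW_\xi(X)$.
\item If $\xi'\preceq\xi$, then every irreducible component of $\cW_\xi(X)$ contains an irreducible component of $\cW_{\xi'}(X)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:monotone}
Suppose that $\xi'\preceq\xi$ and that $\xi'$ is bi-infinitesimal. If $\cW_{\xi'}(X)$ is irreducible, then so is $\cW_\xi(X)$.
\end{cor}
\begin{proof}
The generic point of $\cW_{\xi'}(X)$ has $a$-number one and lies on every component of $\cW_\xi(X)$.
\end{proof}

\begin{lemma}\label{lem:connected}
The scheme $\cW_\nu(X)$ is connected in codimension one.
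\end{lemma}
\begin{proof}
Start from the ordinary polygon, whose closed stratum is $\Def(X)$. We reach $\nu$ by steps $\xi\mapsto\xi'$, each of which deletes one interior vertex and takes the convex hull of the remaining lattice points on or above $\xi$. The complement of $\cW_{\xi'}(X)$ in $\cW_\xi(X)$ is the locus where the deleted vertex is a break point. It is affine by \cite{LV19}, so the ideal of $\cW_{\xi'}(X)$ in $\cW_\xi(X)$ has cohomological dimension at most one.

Consider a complete local ring that is equidimensional of dimension $N$ and connected in codimension one. By \cite[Theorem 1.6]{Var09}, the zero locus of an ideal of cohomological dimension at most one cannot be disconnected by removing a closed subset of dimension less than $N-2$. The lemma follows by induction, using Theorem \ref{thm:oort}(1).
\end{proof}

Let $\cM$ be the reduction modulo $p$ of the Rapoport--Zink formal scheme of the isogeny class of $X$ \cite{RZ96}. For $x\in\cM(\kk)$ with associated group $X_x$, the completion of $\cM$ at $x$ is $\Def(X_x)$. The completion of $\cM_\red$ at $x$ is $\cW_\nu(X_x)$, because an isoclinic $p$-divisible group over $\kk[[\tau]]$ is isogenous to a constant one \cite[\S2]{dJO00}. Put $\delta=\dim\cM_\red$.

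\begin{prop}\label{prop:criterion}
Suppose that $\cW_\xi(X_x)$ is irreducible for all $x\in\cM(\kk)$ outside a closed subset of dimension at most $\delta-2$. Then it is irreducible for all $x\in\cM(\kk)$.
\end{prop}
\begin{proof}
Let $\Spf\cO$ be an affine open neighborhood of $x$. The ring $\cO$ is excellent, and the universal group extends to $\Spec\cO$. Let $\cW\subset\Spec\cO$ be the closed stratum of $\xi$, and let $\widetilde\cW$ be its normalization. The points $x_1,\dots,x_r$ of $\widetilde\cW$ over $x$ correspond to the components $\cW_1,\dots,\cW_r$ of $\cW_\xi(X_x)$.

Let $T$ be the part of $\widetilde\cW\times_\cW\widetilde\cW$ that lies over $\cM_\red$ and off the diagonal. It is of finite type and quasi-finite over $\cM_\red$, so $\dim T\le\delta-2$ by hypothesis. For $i\ne j$, its completion at $(x_i,x_j)$ surjects onto $\cW_i\cap\cW_j\cap\cW_\nu(X_x)$, which thus has dimension at most $\delta-2$. On the other hand, the sets $\cW_i\cap\cW_\nu(X_x)$ cover $\cW_\nu(X_x)$, and each has dimension $\delta$ by Theorem \ref{thm:oort}(3). Lemma \ref{lem:connected} forces $r=1$.
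\end{proof}

\subsection{Codimension one loci}\label{sec:semimodules}
Assume that $m$ and $n$ are coprime. The isocrystal of $X$ consists of the series $\sum_{i\gg-\infty}[c_i]\mathbf e_i$, where $F\mathbf e_i=\mathbf e_{i+m}$ and $V\mathbf e_i=\mathbf e_{i+n}$. The \emph{index} of a nonzero series is the least $i$ with $c_i\ne0$. The indices occurring in a Dieudonn\'e lattice form its \emph{semimodule} $S\subset\Z$, which is stable under addition of $m$ and $n$.

We have $\delta=(m-1)(n-1)/2$. Each connected component of $\cM_\red$ is a finite union of locally closed strata $\cM_S$ on which the semimodule is constant, and
\begin{equation}\label{eq:cell}
\dim\cM_S\le\#\{(s,z)\in\Z^2\mid s<z,\ s\in S,\ s-m\notin S,\ z\notin S,\ z+n\in S\}.
\end{equation}
See \cite[\S\S5--6]{dJO00} and the paving used for \cite[Theorem C]{Vie08}. The set $\mathcal V(B)$ of the latter reference corresponds to the pairs $(s+n,z+n)$.

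Let $s_0<\dots<s_{m-1}$ be the least elements of $S$ in the residue classes modulo $m$. The next lemma parallels Rego's description of the boundary of a compactified Jacobian \cite{Reg80}.

\begin{lemma}\label{lem:cells}
Suppose that $m\ge2$, $n=dm\pm1$, and $\dim\cM_S\ge\delta-1$. Then either $s_i=s_0+in$ for all $i$, or there is $0<b<m$ such that $s_i=s_0+in$ for $i<b$ and $s_i=s_0+in-m$ for $i\ge b$.
\end{lemma}
\begin{proof}
Working in each residue class modulo $n$, we see that the pairs in \eqref{eq:cell} with $s=s_i$ are as numerous as the integers $z\notin S$ with $s_i<z<s_i+n$. Such an integer has the form $s_j-km$ with $j>i$ and $k\geq1$. For fixed $i<j$, there are at most $\min(d,\lfloor(s_j-s_i)/m\rfloor)$ of them. Hence
\[
\dim\cM_S\le d\binom m2-\sum_{i<j}D_{ij},\qquad D_{ij}=\max\bigl(0,\,d-\lfloor(s_j-s_i)/m\rfloor\bigr).
\]
If $n=dm+1$, then $\delta=d\binom m2$, so $\sum D_{ij}\le1$. If $n=dm-1$, then $d\ge2$ and $\delta=d\binom m2-(m-1)$, so $\sum D_{ij}\le m$.

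Define an $m$-cycle $\psi$ by $s_{\psi(i)}\equiv s_i+n\pmod m$. Then $s_{\psi(i)}\le s_i+n$. No proper initial segment of $\{0,\dots,m-1\}$ is stable under $\psi$, so $s_{i+1}-s_i\le n$ for all $i<m-1$.

Suppose that $s_{i+2}-s_i\le n$ for some $i$. If $n=dm+1$, then $D_{i,i+1}$ and $D_{i+1,i+2}$ are both positive. If $n=dm-1$, then $D_{i,i+2}$ and all $D_{j,j+1}$ are positive, and one of $D_{i,i+1}$ and $D_{i+1,i+2}$ is at least $2$. In either case the bound on $\sum D_{ij}$ fails.

Therefore $\psi(i)\le i+1$ for all $i$, and so $\psi(i)=i+1$ for $i<m-1$. We can write $s_{i+1}-s_i=n-k_im$ with $k_i\ge0$. Then $D_{i,i+1}$ equals $k_i$ or $k_i+1$ in the two cases, and we obtain $\sum k_i\le1$.
\end{proof}

\section{Dieudonn\'e modules with two generators}

In this section, all Newton polygons are bi-infinitesimal.

\subsection{Presentations}
For $\Theta=(g,\alpha,h,\beta)\in E_A^4$, let $M(\Theta)$ be the $E_A$-module with generators $v,e$ and relations
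\[
gv=\alpha e,\qquad he=\beta v.
\]
We also regard $\Theta$ as the $2\times2$ matrix of these relations. Let $\eps$ be the constant coefficient of $\alpha$. If $A$ is a domain with fraction field $K$ and $\eps\ne0$, we define
\[
u=\alpha^{-1}g,\qquad w=h\alpha^{-1},\qquad P=h\alpha^{-1}g-\beta .
\]
These series have coefficients in $A[1/\eps]$, and $M(\Theta_K)=E_K/E_KP$.

\begin{defn}
Let $m=a+b$ with $a,b\geq1$. A quadruple $\ov\Theta$ over $\kk$ is \emph{of type $b$} if $\ov g,\ov\alpha,\ov h,\ov\beta$ are nonzero Teichm\"uller multiples of $V^b,F,V^a,F^{n-1}$, respectively, plus terms of larger weight.
\end{defn}

\begin{lemma}\label{lem:type}
In the first case of Lemma \ref{lem:cells}, a lattice $M$ with semimodule $S$ has $a$-number one. In the second case, $M\simeq M(\ov\Theta)$ with $\ov\Theta$ of type $b$.
\end{lemma}
\begin{proof}
Choose $v\in M$ of index $s_0$. In the first case it generates $M$. In the second, choose also $e\in M$ of index $s_b$. The elements $F^kV^jv$ with $j<b$ and $F^kV^ie$ with $i<a$ realize each element of $S$ as an index exactly once. So every element of $M$ is uniquely a convergent sum of Teichm\"uller multiples of them. Expanding $V^bv$ and $V^ae$ gives relations of type $b$. These relations put any element of $M(\ov\Theta)$ in the same normal form, one index at a time, so $M(\ov\Theta)\to M$ is bijective.
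\end{proof}

From now on we fix $\ov\Theta$, with entries in the maximal ideal of $E_\kk$, such that $M(\ov\Theta)$ is the Dieudonn\'e module of an isoclinic group $X$ of dimension $m$ and codimension $n$.

\begin{defn}
A \emph{test ring} is the perfection $A$ of a Noetherian $\kk$-domain $B$ that is complete with respect to a proper radical ideal $I$. It is \emph{local} if $B/I=\kk$. An element of $A$ is \emph{small} if it vanishes in $\ov A=(B/I)^\perf$, and a series is small if its coefficients are. A \emph{specialization} is a map $A\to R$ induced by a $\kk$-algebra map $B\to\kk[[\tau^{1/p^N}]]$ that sends $I$ into the maximal ideal.

A \emph{lift} over $A$ is a quadruple $\Theta$ such that $\Theta-\ov\Theta$ is small. It is a \emph{$\xi$-lift} if moreover $\eps\ne0$ and $P\in J_\xi$.
\end{defn}

Over the fraction field of $R$, we call a series \emph{integral} if its coefficients lie in $R$. A bar denotes the reduction of an integral series to $\kk$.

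\begin{lemma}\label{lem:lifts}
Let $A$ be a test ring.
\begin{enumerate}
\item If $\Theta$ is a $\xi$-lift over $A$, then $M(\Theta)$ is a Dieudonn\'e module deforming $M(\ov\Theta)$, with Newton polygons $\preceq\xi$.
\item Let $M$ be a Dieudonn\'e module over $A$ with bi-infinitesimal fibers that deforms $M(\ov\Theta)$. Any lifts $v,e\in M$ of the generators satisfy the relations of some lift $\Theta$. For every such $\Theta$ we have $M=M(\Theta)$.
\item Two lifts that present the same deformation differ by left and right multiplication by matrices that are congruent to $1$ modulo small elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta$ be any lift such that $M(\Theta_K)/F$ and $M(\Theta_K)/V$ have dimensions at least $m$ and $n$. We claim that $M(\Theta)$ is free of rank $m+n$ over $W(A)$.

Put $N=M(\Theta)/F$. For $r\ge m$, the $A$-module $N/V^r$ is generated by $m$ elements by Nakayama's lemma. Its generic rank is at least $m$, so it is free of rank $m$. Thus $V^rN=V^{r+1}N$, and Nakayama's lemma over $E_A/F$ gives $V^rN=0$. The same argument shows that $M(\Theta_K)/F$ has finite length over the noncommutative discrete valuation ring $E_K/F$. Hence the matrix $\Theta$ is injective modulo $F$, and $F$ is injective on $M(\Theta)$. We may exchange the roles of $F$ and $V$. It follows that $M(\Theta)$ has no $p$-torsion and that $M(\Theta)/p$ is free of rank $m+n$. Since $E_A$ is $p$-adically complete, a basis modulo $p$ lifts to a basis. This proves the claim, and (1) follows from \S\ref{sec:notation}.

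In (2), $F$ and $V$ are nilpotent on $M/p$, so $M$ is an $E_A$-module. It has a $W(A)$-basis in $E_\kk v+E_\kk e$. The elements $\ov gv-\ov\alpha e$ and $\ov he-\ov\beta v$ have small coordinates in this basis, which gives $\Theta$. For any such $\Theta$, the map $M(\Theta)\to M$ is surjective. So the claim applies, and the map is bijective.

For (3), two choices of generators differ by a matrix congruent to $1$. Two lifts for the same generators differ by a matrix on the other side. It is congruent to $1$ because the matrix $\ov\Theta$ is injective.
\end{proof}

\subsection{Connections to deformation spaces}
A family over a perfect ring need not be pulled back from $\Def(X)$. We compare the two through truncations.

\begin{prop}\label{prop:dictionary}
Let $\xi$ be a Newton polygon.
\begin{enumerate}
\item Suppose that the Dieudonn\'e modules of two arcs in $\cW_\xi(X)$ are presented by specializations of a single $\xi$-lift over a test ring. Then the two arcs lie on a common irreducible component.
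\item Suppose that $\cW_\xi(X)$ is irreducible. Let $\Theta_1,\Theta_2$ be $\xi$-lifts over $R$ and let $r\geq1$. Then some $\xi$-lift over a local test ring has specializations congruent to $\Theta_1$ and $\Theta_2$ modulo $p^r$.
\end{enumerate}
\end{prop}
\begin{proof}
We may take $r$ so large that the $p^r$-torsion determines the Newton polygon in height $m+n$ \cite{NV07}. Truncated Barsotti--Tate groups of level $r$ and this height form an algebraic stack of finite type \cite{Wed01}, and the map from $\Def(X)$ to it is formally smooth \cite[Th\'eor\`eme 4.4]{Ill85}. Let $\mathfrak W$ be the reduced closed substack where the polygon is $\preceq\xi$. Its normalization $\widetilde{\mathfrak W}$ pulls back to the normalization of $\cW_\xi(X)$. So the points of the fiber of $\widetilde{\mathfrak W}$ over $X[p^r]$ correspond to the components of $\cW_\xi(X)$.

A $\xi$-lift over $A$ gives a map $\Spec A\to\mathfrak W$ that is constant on $\Spec\ov A$. The ring $A$ is henselian along its ideal of small elements. The pullback of $\widetilde{\mathfrak W}$ is therefore a disjoint union of finite $A$-schemes indexed by the components of $\cW_\xi(X)$. One of them surjects onto $\Spec A$, as $A$ is a domain. This remains true after any specialization, which proves (1).

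For (2), the truncated group attached to $\Theta_i$ is defined over some $\kk[[\tau^{1/p^N}]]$. By formal smoothness it comes from an arc $\lambda_i$ in $\cW_\xi(X)$. Lift the generators of $M(\Theta_i)/p^r$ to the module of $\lambda_i$, compatibly with the special fiber. The proof of Lemma \ref{lem:lifts}(2) then presents this module by a lift congruent to $\Theta_i$ modulo $p^r$. We replace $\Theta_i$ by that lift.

Let $B$ be the coordinate ring of $\cW_\xi(X)$, and present the universal module over $B^\perf$ by a lift $\Theta_0$. By Lemma \ref{lem:lifts}(3), we have $\Theta_i=C_i(\tau)\,\lambda_i^*\Theta_0\,C_i'(\tau)$ with $C_i$ and $C_i'$ congruent to $1$. Then
\[
C_1(z_1)C_2(z_2)\,\Theta_0\,C_2'(z_2)C_1'(z_1)
\]
is a lift over $B[[z_1,z_2]]^\perf$ that specializes to both $\Theta_i$. In particular it has $\eps\neq0$. It presents the pullback of the universal module, so it is a $\xi$-lift.
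\end{proof}

Let $A$ be a local test ring, $0\ne\Delta\in A$, and $\phi_1,\dots,\phi_N\in A[1/\Delta]$. A specialization that does not kill $\Delta$ gives a point of $(\PP^1)^N(R)$. We call its reduction a \emph{limit} of $(\phi_1,\dots,\phi_N)$.

\begin{lemma}\label{lem:limits}
The limits are the $\kk$-points of a connected closed subset of $(\PP^1)^N$.
\end{lemma}
\begin{proof}
After taking $p$-th powers, we may assume that $\Delta\in B$ and $\phi_i\in B[1/\Delta]$. The closure of the graph of $(\phi_i)$ in $(\PP^1_B)^N$ is integral and proper over the complete local ring $B$. So its closed fiber is connected. Every closed point of that fiber is the center of an arc on which $\Delta\ne0$.
\end{proof}

\subsection{Reduced presentations}
Fix an integer $d\ge1$, and put $q=p^{d+1}$ and $\rho=1/q$. We give $F$ \emph{degree} $1$ and $V$ degree $d$. For a series $z$, let $\ord z$ be the least degree of a term of $z$, and let $z_{[i]}$ be its part of degree $i$. We view $z_{[i]}$ in the graded ring of $E_K$, which is the twisted polynomial ring
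\[
K[F,V]\subset K[[\pi]][F^{\pm1}],\qquad\pi=F^{-d}V,\qquad\pi c=c^\rho\pi .
\]
Since $p=FV$ has degree at least $2$, computations in the two lowest degrees can be made in this ring.

\begin{setup}\label{setup}
We assume that $\ov\Theta$ is of type $b$ and that one of the following holds.
\begin{enumerate}
\item[(I)] We have $\ord\ov g=db$, $\ord\ov h=da$, $\ov g_{[db]}\in\kk V^b$, $\ov h_{[da]}\in\kk V^a$, and $\ord\ov\beta\ge dm$. All elements of $J_\xi$ have order at least $dm$.
\item[(II)] We have $n=dm-1$, $d\ge2$, and $\xi=\nu$.
\end{enumerate}
We call a lift \emph{reduced} if $\ord g\ge db$ and $\ord h\ge da$ in case (I), and if $\ord g\ge db-1$ and $\ord h\ge da-1$ in case (II).
\end{setup}

If $n=dm\pm1$, a monomial $F^kV^l$ of degree $i$ has weight $mi\pm l$. It follows that (I) holds when $n=dm+1$ and $\xi=\nu$. It also follows that in case (II) we have $\ord\ov g=db$, $\ord\ov h=da$, $\ord\ov\beta=dm-2$, and $\ov\beta_{[dm-2]}\in\kk F^{n-1}$, and that all elements of $J_\nu$ have order at least $dm-1$.

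\begin{lemma}\label{lem:gauss}
Let $\Theta$ be a lift over $R$, and let $H,G\in K[F,V]$ be homogeneous and not small. If $H\alpha_{[1]}^{-1}G$ is integral, then $H$ and $G$ are integral.
\end{lemma}
\begin{proof}
Call an element primitive if it is integral with nonzero reduction. Products of primitive elements are primitive. Write $G=cG'$ with $G'$ primitive and $\val c\le0$. We have $\alpha_{[1]}^{-1}\in F^{-1}R[[\pi]]^\times$, and $c^{\rho^i}/c\in R$ for all $i\geq0$. Hence $\alpha_{[1]}^{-1}c=c^{1/p}L$ with $L$ primitive. Write $Hc^{1/p}=c'H'$ with $H'$ primitive. Then $\val c'\le0$, with equality only if both $H$ and $c$ are integral. The lemma follows because $c'H'LG'$ is integral.
\end{proof}

The next proposition is used for both directions of the main theorem.

\begin{prop}\label{prop:reduce}
Let $\Theta$ be a $\xi$-lift over $R$ in Setup \ref{setup}. Then the same deformation is presented by a reduced $\xi$-lift with the same $\alpha$ and the same $u_{[db]}$.
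\end{prop}
\begin{proof}
For small $Q\in E_R$ we have the column and row operations
\[
(g,\beta)\mapsto(g-\alpha Q,\beta-hQ),\qquad(h,\beta)\mapsto(h-Q\alpha,\beta-Qg).
\]
The first subtracts $Q$ from $u$ and fixes $w$. The second subtracts $Q$ from $w$ and fixes $u$. Both preserve $\alpha$, $P$, and the deformation.

Let $r\le da-1$ and $s\le db-1$ be maximal such that $w$ is small in degrees less than $r$ and $u$ is small in degrees less than $s$. Subtracting these small parts, we may assume that $\ord w\ge r$ and $\ord u\ge s$. Put
\[
H=h_{[r+1]}-w_{[r]}\alpha_{[1]},\qquad G=g_{[s+1]}-\alpha_{[1]}u_{[s]}.
\]
Since $h=w\alpha$ and $g=\alpha u$, the part of $\beta+P=w\alpha u$ in degree $r+s+1$ is
\[
h_{[r+1]}u_{[s]}+w_{[r]}g_{[s+1]}-w_{[r]}\alpha_{[1]}u_{[s]}.
\]
Therefore
\begin{equation}\label{eq:key}
H\alpha_{[1]}^{-1}G=h_{[r+1]}\alpha_{[1]}^{-1}g_{[s+1]}-\beta_{[r+s+1]}-P_{[r+s+1]}.
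\end{equation}

We check that $H$ is not small. If $r<da-1$, then $h_{[r+1]}$ is small and $w_{[r]}$ is not, which suffices. Let $r=da-1$, so that $w_{[r]}$ has $\pi$-degree less than $a$. In case (II), $\alpha_{[1]}$ is a multiple of $F$, so the coefficient of $V^a$ in $H$ is a unit. In case (I), if $H$ were small, then $w_{[r]}$ would be integral with $\ov w_{[r]}\ov\alpha_{[1]}\in\kk^\times V^a$. This is impossible, as $\ov\alpha_{[1]}$ has $\pi$-adic order $0$. In the same way, $G$ is not small.

Suppose that $r+s+1\le dm-2$. Then $P_{[r+s+1]}=0$, and one of $h_{[r+1]}$ and $g_{[s+1]}$ is small. By \eqref{eq:key} and Lemma \ref{lem:gauss}, $H$ and $G$ are integral and
\[
0\ne\ov H\,\ov\alpha_{[1]}^{-1}\,\ov G=-\ov\beta_{[r+s+1]}.
\]
So we are in case (II), $r+s+1=dm-2$, and the right side has $\pi$-degree $0$. But then $r=da-1$ or $s=db-1$, so $\ov H$ or $\ov G$ has positive $\pi$-degree. This contradiction shows that $r=da-1$ and $s=db-1$, which finishes case (II).

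In case (I) we have $P_{[dm-1]}=0$ and $\ov\beta_{[dm-1]}=0$. So $H$ and $G$ are again integral, and $\ov H\ov\alpha_{[1]}^{-1}\ov G$ has $\pi$-adic order $m$ by \eqref{eq:key}. Their $\pi$-degrees are at most $a$ and $b$, so $\ov H\in\kk V^a$ and $\ov G\in\kk V^b$. Then $\ov w_{[r]}\ov\alpha_{[1]}\in\kk V^a$, which forces $\ov w_{[r]}=0$. Similarly $\ov u_{[s]}=0$. Subtracting $w_{[r]}$ and $u_{[s]}$ gives a reduced lift.
\end{proof}

For any lift with $\eps\ne0$, we define $y=\sum_{j=0}^by_j\pi^j$ by
\begin{equation}\label{eq:y}
\eps u_{[db]}=yF^{db}.
\end{equation}
The $y_j$ lie in $A[1/\eps]$, commute with specialization, and depend only on $\Theta$ modulo $p^{db+1}$. They are unchanged by Proposition \ref{prop:reduce}. For a reduced lift we have $yF^{db}=g_{[db]}$ in case (I), and $yF^{db}=g_{[db]}-\alpha_{[1]}u_{[db-1]}$ in case (II).

\subsection{An isolated solution}\label{sec:isolated}
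Throughout this subsection, let $m=a+b\ge5$ and $n=dm+a$ with $a,b\ge2$, and let
\[
\ov\Theta=(V^b,F,V^a,F^{n-1}).
\]
The quotients of $M(\ov\Theta)$ by $F$ and $V$ have dimensions $m$ and $n$, so it is a Dieudonn\'e module as in the proof of Lemma \ref{lem:lifts}. It is isoclinic, since $F^n$ and $V^m$ agree on $v$ and on $e$.

Let $\xi_0$ be the polygon with vertices $(0,m)$, $(db+1,a)$, and $(n,0)$. It is convex and different from $\nu$ because $(a-1)(b-1)>1$. Case (I) of Setup \ref{setup} holds for $\xi_0$.

We embed $E_K$ in the ring of series $\sum[c_{kl}]F^k\pi^l$, in which $V=F^d\pi$ and $p=F^{d+1}\pi$. For a reduced $\xi_0$-lift over $R$ we can write
\[
h=F^{da}h',\qquad g=g'F^{db},\qquad\beta=F^{da}\beta'F^{db},
\]
where $h',g',\beta'$ are integral with reductions $\pi^a,\pi^b,F^{a-1}$. Modulo $F$, the series $g'$ equals $y$, and $h'$ is a polynomial of degree $a$.

We call a position $(k,l)$ \emph{low} if $F^{dm+k}\pi^l$ is a monomial in $F,V$ strictly below $\xi_0$. Explicitly, the low positions are those with $k+l\le a$ other than $(a,0)$, together with the $(0,l)$ for $l<m$. The condition $P\in J_{\xi_0}$ says that
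\begin{equation}\label{eq:low}
h'\alpha^{-1}g'\text{ and }\beta'\text{ have the same coefficients at all low positions.}
\end{equation}

We will need to control carries. In a sum of terms $\pm[c]F^k\pi^l$, the coefficient at $(k,l)$ is the sum of the $\pm c$ at that position plus an error. The valuation of the error is at least the minimum of $\val c$ over the terms at positions $(k',l')$ with $k'<k$ and $l'<l$. This holds because Witt vector addition is homogeneous of degree one in Teichm\"uller coordinates.

For a lift over $R$ with $\eps\ne0$, normalize $\val\eps=1$. Put $\gamma_j=\val y_j$ and $\gamma(\Theta)=(\gamma_0,\dots,\gamma_{b-1})$. Consider the following linear system in $\gamma_0,\dots,\gamma_b$ and auxiliary unknowns $\chi_0,\dots,\chi_a$:
\begin{align}
\chi_0&=\gamma_0,\qquad\chi_a=\gamma_b=0,\label{eq:sys0}\\
\chi_l/p+1-\gamma_0&=q(\chi_{l-1}-\gamma_1)\qquad(1\le l\le a),\label{eq:sys1}\\
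1-\gamma_j&=q(\chi_{a-1}-\gamma_{j+1})\qquad(1\le j<b).\label{eq:sys2}
\end{align}
Put $\kappa=\rho-\chi_{a-1}$ and $\theta=\rho/p$. The equations other than $\chi_0=\gamma_0$ are equivalent to
\[
\gamma_j=\kappa(q+\dots+q^{b-j}),\qquad\chi_l=(\rho-\kappa)(1+\theta+\dots+\theta^{a-1-l}).
\]
The equation $\chi_0=\gamma_0$ then determines $\kappa$, and $0<\kappa<\rho$. So there is a unique solution $(\gamma^*,\chi^*)$. Since $q\ge4$, it satisfies
\begin{equation}\label{eq:ineq}
0<\gamma^*_{b-1}<\dots<\gamma^*_1<\chi^*_{a-1}<\dots<\chi^*_0=\gamma^*_0<1.
\end{equation}
Indeed, $\gamma_1^*<\rho\gamma_0^*<(1-\theta)\chi_0^*<\chi_{a-1}^*$ and $\chi_0^*<\rho/(1-\theta)$.

\begin{prop}\label{prop:isolated}
There is a neighborhood $\Omega$ of $\gamma^*$ in $\mathbb R^b$ such that every $\xi_0$-lift $\Theta$ over $R$ with $\gamma(\Theta)\in\Omega$ satisfies $\gamma(\Theta)=\gamma^*$.
\end{prop}
\begin{proof}
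By Proposition \ref{prop:reduce} we may assume that $\Theta$ is reduced, so that $\gamma_b=0$. Put $\chi_0=\gamma_0$, and \emph{define} $\chi_1,\dots,\chi_a$ by \eqref{eq:sys1}. We choose $\Omega$ so small that the inequalities \eqref{eq:ineq} hold for $(\gamma,\chi)$. We must prove that $\chi_a=0$ and that \eqref{eq:sys2} holds.

Write $w'=h'\alpha^{-1}=\sum[w_{k,i}]F^k\pi^i$, and put $\omega(k,i)=p^{-k}q^i\val w_{k,i}$. We show by induction on $l<a$ that
\begin{equation}\label{eq:claim}
\begin{gathered}
\omega(k,l)\ge0\quad\text{for }k\le a-2-l,\\
\omega(a-1-l,l)=-\chi_l,\qquad\omega(a-l,l)=-\chi_l/p-1.
\end{gathered}
\end{equation}
Fix $l\le a$, and assume \eqref{eq:claim} for all smaller indices. Then $w_{k,i}$ is integral whenever $i<l$ and $k+i\le a-2$.

We have $\alpha=[\eps]+F\varphi$ with $\varphi$ an integral unit, so $w'[\eps]=h'-w'F\varphi$. Compare coefficients at $(k,l)$ for $k=0,\dots,a-l$ in turn. We obtain
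\begin{equation}\label{eq:recursion}
\begin{cases}
\omega(k,l)=\omega(k-1,l)/p-1&\text{if $k\ge1$ and $\omega(k-1,l)<0$},\\
\omega(k,l)\ge-1&\text{otherwise.}
\end{cases}
\end{equation}
In particular, once $\val w_{k,l}$ is negative, it decreases strictly with $k$ in this range. For $l<a$ we have $0<\chi_l<1$. So by \eqref{eq:recursion}, either equality in \eqref{eq:claim} implies all of \eqref{eq:claim}.

Now consider the coefficient of $w'g'$ at $(k,l)$, where $k\le a-l$. We call the contribution of $w_{k,l}$ and $y_0$ its \emph{main term}. This term has valuation $p^k\rho^l(\omega(k,l)+\gamma_0)$. Suppose that some $w_{k',l}$ with $k'<k$ is not integral. Then \eqref{eq:recursion} and $\gamma_0<1$ show that the main term has strictly smaller valuation than every $w_{k',l}$ with $k'<k$.

First let $l=0$. By \eqref{eq:low}, the coefficient at $(a-1,0)$ is a unit. The previous paragraph then shows that the $w_{k',0}$ with $k'<a-1$ are integral. Their contributions are small, because $\ov g'=\pi^b$. So the main term is a unit, and $\omega(a-1,0)=-\gamma_0=-\chi_0$.

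Next let $1\le l\le a$. The coefficient at $(a-l,l)$ is integral by \eqref{eq:low}. The contribution of $w_{a-l,l-1}$ and $y_1$ has negative valuation $p^{a-l}\rho^{l-1}(\gamma_1-\chi_{l-1})$. All other contributions from $w_{k,i}$ with $i<l$ are integral, and so are all carries. The main term must therefore have the same negative valuation. By \eqref{eq:sys1}, this means that $\omega(a-l,l)=-\chi_l/p-1$. For $l<a$ this completes the induction. For $l=a$ it gives $\chi_a=0$, since $\omega(0,a)=-1$.

Finally, let $1\le j<b$. The coefficient of $w'g'$ at $(0,a+j)$ is integral. The $w_{0,i}$ are integral for $i\le a-2$ and zero for $i>a$. The two remaining contributions have valuations $\rho^a(\gamma_j-1)<0$ and $\rho^{a-1}(\gamma_{j+1}-\chi_{a-1})$. These must be equal, which is \eqref{eq:sys2}.
\end{proof}

\begin{prop}\label{prop:two-arcs}
There are $\xi_0$-lifts $\Theta_1$ and $\Theta_2$ over $R$ with $\gamma(\Theta_1)=\gamma^*$ and $\gamma(\Theta_2)\ne\gamma^*$.
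\end{prop}
\begin{proof}
We take $\eps=\tau$, $\alpha=[\eps]+F$, $h'=\sum_{i\le a}[x_i]\pi^i$, and $g'=\sum_{j\le b}[y_j]\pi^j$. Here $x_a=y_b=1$, and the other $x_i,y_j$ will be zero or, up to sign, positive rational powers of $\tau$. Then
\[
h'\alpha^{-1}g'=\sum_{i,k,j}(-1)^k[c(i,k,j)]F^k\pi^{i+j},\qquad c(i,k,j)=x_i\bigl(y_j^{p^k}\eps^{-1-p-\dots-p^k}\bigr)^{\rho^i}.
\]
We have $\val c(i,k,j)=p^k\rho^i(\omega(k,i)+\gamma_j)$, where now
\[
\omega(0,i)=q^i\val x_i-1,\qquad\omega(k,i)=\omega(k-1,i)/p-1.
\]
For $i<a$ we prescribe $\val x_i$ through the number $\chi_i=-\omega(a-1-i,i)$. Then $x_i$ is small if $\chi_i<1$, or if $i\le a-2$ and $\chi_i<1+1/p$. The triples $(i,k,j)$ at low positions are of three kinds:
\begin{enumerate}
\item $(i,a-i,0)$ with $1\le i\le a$, and $(a,0,j)$ with $j<b$;
\item $(i,a-1-i,j)$ with $i<a$ and $j\le1$, and $(a-1,0,j)$ with $j\le b$;
\item triples with $k+i\le a-2$.
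\end{enumerate}

We will arrange that $c(0,a-1,0)$ is a unit, and that every other $c(i,k,j)$ at a low position either is small or cancels against another one at the same position. Cancellations will occur only at positions $(a-l,l)$ and $(0,l)$ with $l\geq1$ and $l\ge a$, respectively. The carries that they produce for $p=2$ are therefore not at low positions.

We then take $\beta'$ to be the low part of $h'\alpha^{-1}g'$. It is integral, and it reduces to a nonzero Teichm\"uller multiple of $F^{a-1}$. Rescaling the generators and relations by elements of $[\kk^\times]$ makes this multiple $1$ without changing any valuation or the other three reductions. The result is a reduced $\xi_0$-lift.

For $\Theta_1$, take $y_j=(-1)^{b-j}\tau^{\gamma_j^*}$, and let $x_i$ be the power of $\tau$ with $\chi_i=\chi_i^*$. Terms of the third kind are small because $\chi_i^*<1$. By \eqref{eq:ineq}, the term $(i,a-1-i,0)$ is a unit for $i=0$ and small for $i>0$. By \eqref{eq:sys1} and \eqref{eq:sys2}, the remaining terms cancel in pairs: $(l,a-l,0)$ with $(l-1,a-l,1)$ for $1\le l\le a$, and $(a,0,j)$ with $(a-1,0,j+1)$ for $1\le j<b$.

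For $\Theta_2$, take $\gamma_0=\chi_0=1+\eta$, where $\eta>0$ is rational and sufficiently small. This already gives $\gamma_0\ne\gamma_0^*$. The other nonzero coefficients will satisfy $\gamma_j=1+O(\eta)$ for $0<j<b$ and $\chi_i=O(\eta)$ for $0<i<a$. Then $c(0,a-1,0)$ is a unit, and the only other terms at low positions that can fail to be small are
\begin{gather*}
(i,a-i,0)\ \text{for }0<i<a,\qquad(a,0,j)\ \text{for }0<j<b,\\
(0,a-1,1),\qquad(a-1,0,b),\qquad(0,a-2,b).
\end{gather*}
The last of these is at a low position only if $a=2$ or $b=2$. We choose the coefficients in the table below in the order listed, each so that the corresponding pair cancels. All other $x_i$ and $y_j$ with $0<i<a$ and $0<j<b$ are zero.
\[
\begin{array}{l|l|l}
\text{case}&\text{coefficients}&\text{pairs}\\ \hline
a,b\ge3&\text{none}&\text{none}\\
a=2,\ b\ge4&y_{b-2}&(2,0,b-2)\sim(0,0,b)\\
a\ge4,\ b=2&x_2&(2,a-2,0)\sim(0,a-2,2)\\
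a=2,\ b=3&y_1,x_1,y_2&(2,0,1)\sim(0,0,3),\ (1,1,0)\sim(0,1,1),\ (2,0,2)\sim(1,0,3)\\
a=3,\ b=2&x_2,y_1,x_1&(2,1,0)\sim(0,1,2),\ (3,0,1)\sim(2,0,2),\ (1,2,0)\sim(0,2,1)
\end{array}
\]
In each pair the second term is already defined and has valuation $O(\eta)$. So the new coefficient, which occurs in the first term, has a valuation of the required form. In each case the pairs account for all nonzero terms in the list above.
\end{proof}

\subsection{Factorizations of additive polynomials}\label{sec:factor}
Let $f\in A[\pi]$ be monic of degree $m$ with constant coefficient $1$. We let $\pi$ act by $z\mapsto z^\rho$. The roots of $f$ then form an $\F_q$-local system of rank $m$ on $\Spec A$. Factorizations $f=x^*y^*$ into monic polynomials of degrees $a$ and $b$ correspond to subspaces of rank $b$, by taking the roots of $y^*$. They are therefore parameterized by a finite \'etale $A$-scheme.

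The Galois groups in the next lemma were determined by Abhyankar \cite{Abh94}. We include a short proof of what we need.

\begin{lemma}\label{lem:trinomial}
For $f=\pi^m+U\pi^{m-1}+1$ or $f=\pi^m+U\pi+1$ over $\kk[U]^\perf$, the scheme of factorizations is connected.
\end{lemma}
\begin{proof}
The anti-automorphism that fixes scalars and sends $\pi$ to $\pi^{-1}$ exchanges the two cases, up to Frobenius and the exchange of $a$ and $b$. So we treat the first. After the substitution $z=Z^{q^m}$, the root space $\Lambda$ is defined by $Z^{q^m}+UZ^q+Z=0$. A nonzero root satisfies
\[
U=-(Z^{q^m-1}+1)/Z^{q-1}.
\]
Hence the Galois group $\Gamma$ is transitive on $\Lambda\setminus0$. This suffices if $m=2$, so let $m\ge3$.

The poles $Z=0$ and $Z=\infty$ of $U$ have orders $q-1$ and $q^m-q$. So the inertia group at $U=\infty$ preserves the line $\ell$ of roots of positive valuation and is transitive on $\Lambda\setminus\ell$. Its wild part acts trivially on the irreducible representations $\ell$ and $\Lambda/\ell$. It acts nontrivially on $\Lambda$, since $p\mid q^m-q$. Thus it gives a nonzero subgroup of $\Hom(\Lambda/\ell,\ell)$.

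A generator of tame inertia acts on $\Lambda/\ell$ as a generator of $\F_{q^{m-1}}^\times$. It therefore acts on $\Hom(\Lambda/\ell,\ell)\simeq\F_{q^{m-1}}$ by a scalar of order at least $(q^{m-1}-1)/(q-1)$. Such a scalar lies in no proper subfield, so wild inertia gives all of $\Hom(\Lambda/\ell,\ell)$. By transitivity on lines, $\Gamma$ contains all transvections. Hence it contains $\mathrm{SL}(\Lambda)$, which is transitive on subspaces of dimension $b$.
\end{proof}

For the rest of this subsection, assume that $m\geq2$, $n=dm\pm1>m$, and $\ov\Theta$ is of type $b$. There is a unique monomial of weight $mn-1$. It is $F^dV^{m-1}$ if $n=dm+1$ and $F^{n-d}V$ if $n=dm-1$. Let $\xi_1$ be the polygon whose only interior vertex is the exponent of this monomial. Then $J_\nu$ and $J_{\xi_1}$ consist of the series supported in weights at least $mn$ and at least $mn-1$, respectively.

We construct lifts from the following data:
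\begin{itemize}
\item certain \emph{free coefficients} of $\Theta$, specified below, which are congruent to those of $\ov\Theta$ modulo small elements;
\item a small element $t\ne0$ and an arbitrary element $U$;
\item a monic factorization $f=x^*y^*$ of a polynomial $f$ determined by the preceding data.
\end{itemize}

\begin{lemma}\label{lem:param}
Over any test ring, the construction below gives a $\xi_1$-lift, which is a $\nu$-lift if $U=0$. The polynomial $f$ is congruent modulo small elements to one of those in Lemma \ref{lem:trinomial}. The polynomial $y$ of \eqref{eq:y} is a left scalar multiple of $y^*t^{\pm1}$.

Conversely, every reduced $\nu$-lift over $R$ arises in this way with $U=0$, after rescaling its first relation by a unit and replacing $\tau$ by a root.
\end{lemma}
\begin{proof}
\emph{The case $n=dm+1$.} We consider lifts for which $h,g,\beta$ have orders at least $da,db,dm$. Reduced $\nu$-lifts are of this form. Write
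\[
h_{[da]}=F^{da}x,\qquad g_{[db]}=yF^{db},\qquad\beta_{[dm]}=F^{da}cF^{db}
\]
with $x,y,c\in A[\pi]$. The coefficients $x_a,y_b,c_0$ are units. We have $\ord P\ge dm$ and $P_{[dm]}=F^{da}(x\eps^{-1}y-c)F^{db}$. So $P\in J_{\xi_1}$ (resp.~$P\in J_\nu$) if and only if $x\eps^{-1}y$ and $c$ agree in $\pi$-degrees at most $m-2$ (resp.~$m-1$).

All coefficients of $\Theta$ allowed by the bounds on the orders are free, except $\eps$, the $x_i$ with $i<a$, and the $y_j$ with $j<b$. Put
\[
f=\pi^m+U\pi^{m-1}+1+\sum_{0<l<m}\frac{c_l}{c_0}t^{1-\rho^l}\pi^l,\qquad s=(tx_a/c_0)^{q^a},
\]
and define
\[
x=c_0t^{-1}x^*s,\qquad y=y_bt^{-\rho^b}y^*t,\qquad\eps=y_bst^{-\rho^b}.
\]
The leading coefficients of $x$ and $y$ are the given ones. The elements $x_i$, $y_j$, $\eps$ are divisible by $t^{q^{a-i}-1}$, $t^{\rho^j-\rho^b}$, $t^{q^a-\rho^b}$, respectively, so we obtain a lift. Moreover $x\eps^{-1}y=c_0t^{-1}ft$, which has the required coefficients.

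Conversely, for a reduced $\nu$-lift over $R$, the leading coefficient $x_a(y_b/\eps)^{\rho^a}$ of $x\eps^{-1}y$ is not integral. So it equals $c_0t^{\rho^m-1}$ for some small $t$. Then $x\eps^{-1}y=c_0t^{-1}ft$ with $U=0$. The polynomials $x^*=c_0^{-1}txs^{-1}$ and $y^*=s\eps^{-1}yt^{-1}$ form a monic factorization of $f$, from which we recover the lift.

\emph{The case $n=dm-1$.} We rescale the first relation so that $\alpha_{[1]}=F$, doing this first for $\ov\Theta$. We consider lifts for which $h,g,\beta$ have orders at least $da-1,db-1,dm-2$. Define polynomials $x',y',x,y,c$ in $\pi$ by
\begin{gather*}
h_{[da]}=F^{da-1}x'F,\qquad g_{[db]}=y'F^{db},\\
w_{[da-1]}=F^{da-1}(x'-x),\qquad u_{[db-1]}=F^{-1}(y'-y)F^{db},\\
h_{[da]}F^{-1}g_{[db]}-\beta_{[dm-1]}=F^{da-1}cF^{db}.
\end{gather*}
This agrees with \eqref{eq:y}. The leading coefficients $x_a=x'_a$, $y_b=y'_b$, and $c_m=x_a'(y_b')^{\rho^a}$ are units. The computation giving \eqref{eq:key} shows that $P_{[dm-1]}=F^{da-1}(c-xy)F^{db}$. So $P\in J_{\xi_1}$ (resp.~$P\in J_\nu$) if and only if $xy$ and $c$ agree in $\pi$-degrees at least $2$ (resp.~$1$) and
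\begin{equation}\label{eq:beta}
\beta_{[dm-2]}=F^{da-1}(x'-x)\,\eps F^{-1}(y'-y)F^{db}.
\end{equation}

All allowed coefficients are free, except $\eps$, those of $h_{[da-1]}$ and $g_{[db-1]}$, and those of $\beta_{[dm-2]}$ other than the coefficient of $F^{n-1}$. Put
\[
f=\pi^m+U\pi+1+\sum_{0<l<m}\frac{c_l}{c_m}t^{\rho^l-\rho^m}\pi^l,
\]
and define
\[
x=c_mt^{\rho^m}x^*(y_b't^{\rho^b})^{-1},\qquad y=y_b't^{\rho^b}y^*t^{-1}.
\]
The leading coefficients are $x_a'$ and $y_b'$, and $xy=c_mt^{\rho^m}ft^{-1}$ has the required coefficients. For $i<a$ and $j<b$ we have
\[
x_i'-x_i\in t^{\rho^m-\rho^{b+i}}A,\qquad y_j'-y_j\in t^{\rho^b-\rho^j}A.
\]
For $i=0$ and $j=0$, these are unit multiples of the indicated powers of $t$, since $x_0^*y_0^*=1$. The coefficient of $F^{n-1}$ in \eqref{eq:beta} now determines $\eps$. It is a unit multiple of $t^{\rho^b-\rho^m+(1-\rho^b)/p}$.

We set $h_{[da-1]}=w_{[da-1]}\eps$ and $g_{[db-1]}=\eps u_{[db-1]}$, and we define $\beta_{[dm-2]}$ by \eqref{eq:beta}. Consider the $i$-th term of $(x'-x)\eps$, the $j$-th term of $\eps F^{-1}(y'-y)$, and the $(i,j)$-th term of $(x'-x)\eps F^{-1}(y'-y)$. They are divisible by $t$ to the respective powers
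\[
\rho^m(1-\rho^i)+\frac{\rho^i(1-\rho^b)}p,\qquad\rho^b-\rho^m+\frac{1-\rho^j}p,\qquad\rho^m(1-\rho^i)+\frac{\rho^i(1-\rho^j)}p.
\]
These exponents are positive, except for the last when $i=j=0$. So we obtain a lift.

Conversely, take a reduced $\nu$-lift over $R$. If the constant coefficient of $xy$ were integral, then $x$ and $y$ would be integral by Lemma \ref{lem:gauss}. Then \eqref{eq:beta} would be small, which it is not. So this coefficient equals $c_mt^{\rho^m-1}$ for some small $t$. Then $xy=c_mt^{\rho^m}ft^{-1}$ with $U=0$, and the formulas for $x$ and $y$ define the required monic factorization.
\end{proof}

\begin{prop}\label{prop:link}
Suppose that $n=dm\pm1$ and that $\ov\Theta$ is of type $b$. Then $\cW_{\xi_1}(X)$ is irreducible. If $b\in\{1,m-1\}$, then $\cW_\nu(X)$ is irreducible as well.
\end{prop}
\begin{proof}
By Theorem \ref{thm:oort}, each component of $\cW_{\xi_1}(X)$ contains an arc of $\cW_\nu(X)$ with generic $a$-number one, and such an arc lies on no other component. So it suffices to put any two such arcs on a common component.

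Present the two arcs by lifts $\Theta_1$ and $\Theta_2$. Their matrices of constant coefficients are nonzero, since the generic $a$-number is one. After row and column operations with small entries, we may assume that $\eps\neq0$ for both. By Proposition \ref{prop:reduce} and Lemma \ref{lem:param}, we may then assume that $\Theta_i$ is given by free coefficients, an element $t_i\in R$, and a factorization, with $U=0$.

Let $B_0=\kk[U][[z_1,z_2,t]]$ and $I=(z_1,z_2,t)$. If a free coefficient takes the value $\phi_i(\tau)$ in $\Theta_i$ and $\ov\phi$ in $\ov\Theta$, we give it the value
\[
\phi_1(z_1)+\phi_2(z_2)-\ov\phi\in B_0^\perf.
\]
This defines $f$ over $B_0^\perf$. Its scheme of factorizations is the spectrum of $B^\perf$ for a finite \'etale $B_0$-algebra $B$. By Lemma \ref{lem:trinomial}, $\Spec B/IB$ is connected. Since $B$ is regular and $I$-adically complete, it is a domain. Lemma \ref{lem:param} gives a $\xi_1$-lift over the test ring $B^\perf$. It specializes to $\Theta_i$ at the given factorization under $z_i\mapsto\tau$, $z_{3-i}\mapsto0$, $t\mapsto t_i$, $U\mapsto0$. Proposition \ref{prop:dictionary}(1) proves the first assertion.

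For the second, we set $U=0$. The scheme of factorizations becomes a disjoint union of copies of $\Spec\kk[[z_1,z_2,t]]^\perf$, and each copy carries a $\nu$-lift. The copies are indexed by the $b$-dimensional $\F_q$-subspaces of the root space of $\pi^m+1$ in $\kk$. This root space is a line over $\F_{q^m}$. We are free to multiply $t_2$ by any $\zeta\in\F_{q^m}^\times$, and this multiplies the corresponding subspace by $\zeta^{\pm1}$. The group $\F_{q^m}^\times$ is transitive on lines and on hyperplanes. So if $b\in\{1,m-1\}$, we can make both arcs come from the same copy.
\end{proof}

\section{Applications}

\subsection{The main result}
We begin with the counterexamples.

\begin{thm}\label{thm:reducible}
Let $X$ and $\xi_0\neq\nu$ be as in \S\ref{sec:isolated}. Then $\cW_\xi(X)$ is reducible for all $\xi\preceq\xi_0$. These $\xi$ are exactly the polygons whose slopes all lie strictly between $\frac1{d+2}$ and $\frac1{d+1}$.
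\end{thm}
\begin{proof}
The slopes of $\xi_0$ are $\frac a{(d+2)a-1}$ and $\frac b{(d+1)b+1}$. They lie in the stated interval, so the same holds for all $\xi\preceq\xi_0$. Conversely, suppose that the slopes of $\xi$ lie in this interval. Then each interior vertex of $\xi$ is the exponent of a monomial $F^{dm+k}\pi^l$ with $k>0$ and $k+l>a$. Such a position is not low, so $\xi\preceq\xi_0$.

By Corollary \ref{cor:monotone}, it remains to show that $\cW_{\xi_0}(X)$ is reducible. Suppose that it is irreducible. Propositions \ref{prop:two-arcs} and \ref{prop:dictionary}(2) give a $\xi_0$-lift over a local test ring $A$ that has one specialization with $\gamma=\gamma^*$ and another with $\gamma\ne\gamma^*$.

Choose rational numbers $r_j<\gamma_j^*<r_j'$ for $j<b$, with common denominator $N$, such that $\prod_j[r_j,r_j']$ lies in the neighborhood $\Omega$ of Proposition \ref{prop:isolated}. Let $Z\subset(\PP^1)^{2b}$ be the set of limits of the functions
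\[
y_j^N/\eps^{Nr_j},\qquad y_j^N/\eps^{Nr_j'}\qquad(0\le j<b).
\]
The limit of a specialization lies in the open set $(\PP^1\setminus\infty)^b\times(\PP^1\setminus0)^b$ exactly when $r_j\le\gamma_j\le r_j'$ for all $j$. By Proposition \ref{prop:isolated}, this happens exactly when $\gamma=\gamma^*$. The limit is then $(0,\dots,0,\infty,\dots,\infty)$. So this point is isolated in $Z$, while $Z$ contains another point. This contradicts Lemma \ref{lem:limits}.
\end{proof}

\begin{thm}\label{thm:main}
Let $m<n$ be coprime positive integers. Then $\cW_\xi(X)$ is irreducible for all isoclinic $X$ of dimension $m$ and codimension $n$ and all $\xi\ne\nu$ if and only if $n\equiv\pm1\pmod m$.
\end{thm}
\begin{proof}
If $n\not\equiv\pm1\pmod m$, then $m\ge5$ and $n=dm+a$ with $d\geq1$ and $2\le a\le m-2$. So Theorem \ref{thm:reducible} applies.

If $m=1$, every $X$ has $a$-number one, and Theorem \ref{thm:oort}(2) applies. Suppose that $m\ge2$ and $n=dm\pm1$. By Lemmas \ref{lem:cells} and \ref{lem:type}, outside a closed subset of $\cM_\red$ of codimension at least two, $X_x$ has $a$-number one or a presentation of type $b$ for some $b$. At these points $\cW_{\xi_1}(X_x)$ is irreducible, by Theorem \ref{thm:oort}(2) and Proposition \ref{prop:link}. By Proposition \ref{prop:criterion}, it is irreducible at every point.

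Finally, let $\xi\ne\nu$. Among the lattice points on or above $\xi$ and strictly below $\nu$, choose one of maximal weight. Together with $(0,m)$ and $(n,0)$ it spans a triangle containing no other lattice point. By Pick's theorem its weight is $mn-1$. Hence $\xi_1\preceq\xi$, and we conclude by Corollary \ref{cor:monotone}.
\end{proof}

\subsection{Rapoport--Zink spaces}

\begin{thm}\label{thm:RZ}
Let $m<n$ be coprime positive integers. Then $\cM_\red$ is unibranch at all of its closed points if and only if $m\le3$.
\end{thm}
\begin{proof}
The scheme $\cM_\red$ is unibranch at $x$ if and only if $\cW_\nu(X_x)$ is irreducible. The case $m=1$ is clear. If $m\in\{2,3\}$, then $n\equiv\pm1\pmod m$ and every type $b$ lies in $\{1,m-1\}$. So we can repeat the previous proof with $\nu$ in place of $\xi_1$, using the second assertion of Proposition \ref{prop:link}. If $n\not\equiv\pm1\pmod m$, Theorem \ref{thm:reducible} gives a point that is not unibranch.

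It remains to treat $m\ge4$ and $n=dm\pm1$. We take $b=2$ and $\ov\Theta=(V^2,F,V^{m-2},F^{n-1})$, which defines an isoclinic group $X$ as in \S\ref{sec:isolated}. For $y=y_2\pi^2+y_1\pi+y_0$, put
\[
j(y)=y_1^{q+1}/(y_0y_2^q).
\]
This is the analogue of the $j$-invariant of a rank two Drinfeld module. It is unchanged when $y$ is multiplied by scalars on either side. By Proposition \ref{prop:reduce} and Lemma \ref{lem:param}, for every $\nu$-lift over $R$ the element $j(y)$ is integral. Its reduction lies in the finite set $\Sigma$ of invariants of monic quadratic right factors of $\pi^m+1$ over $\kk$. Every element of $\Sigma$ occurs, as we see by taking constant free coefficients and $t=\tau$.

If two such factors have the same invariant, then they differ by scalars on the two sides. Their root planes then differ by a scalar, which must lie in $\F_{q^m}^\times$. For $m\ge4$ there are more than $(q^m-1)/(q-1)$ planes, so $\Sigma$ has at least two elements.

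If $\cW_\nu(X)$ were irreducible, Proposition \ref{prop:dictionary}(2) would give a $\nu$-lift over a local test ring for which $j(y)$ has finitely many limits, but more than one. This contradicts Lemma \ref{lem:limits} with $\Delta=\eps y_0y_2$, after clearing denominators.
\end{proof}

\end{document}
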